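# Locally private density estimation adapts at no cost in two rounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Györfi and Kroll proved that a locally private histogram on $\mathbb R^d$ is strongly universally consistent and, when suitably tuned, nearly minimax for Lipschitz densities. The best known adaptive estimators lose logarithmic factors, and Cai, Chakraborty and Vuursteen proved such a loss necessary for non-interactive protocols.

We give a two-round protocol that satisfies an $L_1$ oracle inequality, with no logarithmic factor, for every density on $\mathbb R^d$. It is strongly universally consistent. It attains the exact minimax rate, including the dependence on the privacy level, without knowing the smoothness, support or tails. An $L_2$ version adapts to anisotropic smoothness, where one-round protocols lose exactly a factor $\log^d n$ in sample size. We also characterise the classes of distributions that can be estimated consistently in total variation, which answers a question of Györfi and Kroll in the negative.

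## 1. Setting and previous results

User $i$ holds $X_i\in\mathbb R^d$. The $X_i$, $i\le n$, are i.i.d. with law $\mu$ and, except in Theorem 5, density $f$.

In an *$\alpha$-private protocol*, each user in turn releases one report $Z_i\sim K_i(\cdot\mid X_i)$ in a standard Borel space, where
$$K_i(E\mid x)\le e^\alpha K_i(E\mid x')\quad\text{for all }E,x,x'.$$
The kernel $K_i$ may depend on earlier reports and on public randomness. This is the sequentially interactive model of [DJW, GK]. A protocol has *one round* if no kernel depends on earlier reports. It has *two rounds* if the users form two groups, and only the kernels of the second group depend on reports, namely those of the first group.

Put
$$\tau^2=\frac{e^\alpha}{(e^\alpha-1)^2},\qquad N=\frac n{\tau^2},\qquad M=\min(n,N).$$
For $\alpha\le1$ we have $M\asymp N\asymp n\alpha^2$.

**The results of Györfi and Kroll [GK].** They use a private histogram with cells of side $h$ on a ball of radius $R$. For fixed $\alpha$, it is strongly universally $L_1$-consistent if $h\to0$, $R\to\infty$ and $n(h/R)^{2d}/\log n\to\infty$.

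For compactly supported Lipschitz densities, with $h$ tuned to that smoothness, its risk is $O((n\alpha^2/R^{2d})^{-1/(2d+2)})$. Here $R\to\infty$ is needed if the support is unknown. Their lower bound is $(n(e^\alpha-1)^2)^{-1/(2d+2)}$. They ask about adaptation, about the sharp dependence on $\alpha$, and about consistency in total variation when $\mu$ has atoms at unknown locations.

**Other work.** For known smoothness, known support and bounded $\alpha$, the univariate rate is $(n\alpha^2)^{-s/(2s+2)}$ [DJW, BDKS]. The adaptive estimators of [BDKS, Sa, ACLS] and the agnostic learner of [AAS] all lose logarithmic factors.

The sharpest result on adaptation is due to Cai, Chakraborty and Vuursteen [CCV]. For $d=1$ and one round, the optimal adaptive $L_2$ rate is
$$(n\alpha^2/\log n)^{-s/(2s+2)}.$$
This loss has since been cited as unavoidable [KR].

For finite alphabets, the dependence on $\alpha$ through $N$ is known [YB]. Interaction is known to help in estimating quadratic functionals [BRS].

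## 2. Results

Fix integers $d,r\ge1$. "Polynomial" means a polynomial of degree less than $r$ in each variable, so $r=1$ gives histograms. For a partition $\mathcal P$ of a cube $\Omega$ into boxes, let $V_{\mathcal P}$ be the space of functions that are polynomial on each cell and vanish outside $\Omega$. Let $\Pi_{\mathcal P}$ be the orthogonal projection onto $V_{\mathcal P}$.

A *dyadic partition* is obtained from $\{\Omega\}$ by repeatedly splitting cells into $2^d$ congruent cubes. Its *depth* is the largest generation of a cell.

In Theorems 1–4 we assume that $M$ is sufficiently large and that
$$e^\alpha\le n/\log^4 n. \tag{1}$$
Constants and thresholds depend only on the fixed parameters of each statement, and not on $n$, $\alpha$ or $f$.

**Theorem 1 (oracle inequality in $L_1$).** Fix $A\ge1$ and $0<\eta<1/2$. Let $\mathfrak M$ be a nonempty family of at most $M^A$ dyadic partitions of a cube, each of depth at most $A\log M$. There is a two-round $\alpha$-private protocol whose output $\hat f$ is a density and satisfies, for every density $f$ on $\mathbb R^d$,
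$$
\mathbb E\|\hat f-f\|_1\le C\min_{\mathcal P\in\mathfrak M}\Big\{\inf_{g\in V_{\mathcal P}}\|f-g\|_1+\frac{|\mathcal P|}{\sqrt N}+\sum_{Q\in\mathcal P}\sqrt{\frac{\mu(Q)}n}\Big\}+CM^{\eta-1/2}.
$$

The expression in braces is the usual risk bound when all users report on one partition $\mathcal P$ chosen in advance.

Let $J_0=\lceil\log_2M\rceil$. For $\mathbf j\in\{0,\dots,J_0\}^d$, consider the grid on $[0,1)^d$ with side lengths $2^{-j_l}$. Let $\Pi_{\mathbf j}$ be its projection and $D_{\mathbf j}=2^{j_1+\dots+j_d}$ its number of cells.

**Theorem 2 (anisotropic oracle inequality in $L_2$).** Fix $0<\eta<1/2$. There is a two-round $\alpha$-private protocol such that, for every density on $[0,1)^d$ with $\|f\|_2\le M^{\eta/8}$,
$$
\mathbb E\|\hat f-f\|_2^2\le C\min_{\mathbf j:\,D_{\mathbf j}\ge M^\eta}\Big\{\|f-\Pi_{\mathbf j}f\|_2^2+\frac{D_{\mathbf j}^2}N+\frac{D_{\mathbf j}}n\Big\}.
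$$

Write $\Delta^r_{t,l}$ for the $r$-th difference with step $t$ in coordinate $l$. We use two scales of classes.

* For $0<s\le r$ and $0<\kappa\le\infty$, let $\mathcal B_1(s,\kappa,L)$ consist of the densities on $\mathbb R^d$ such that
$$\|\Delta^r_{t,l}f\|_1\le Lt^s\quad(t>0,\ l\le d),\qquad \mu(|x|_\infty>Lt)\le t^{-\kappa}\quad(t>1).$$
For $s<r$ this is a ball of $B^s_{1,\infty}$ with a tail condition. The case $\kappa=\infty$ is bounded support.
* For $\mathbf s\in(0,r]^d$, let $\mathcal B_2(\mathbf s,L)$ consist of the densities on $[0,1)^d$ with $\|f\|_2\le L$ and $\|\Delta^r_{t,l}f\|_2\le Lt^{s_l}$ for all $t,l$. Here differences are taken within the cube.

Below, $L\ge L_0$ for a sufficiently large $L_0=L_0(d,r)$.

**Theorem 3 (exact rates, attained adaptively).**

(a) The minimax $L_1$ risk over $\mathcal B_1(s,\kappa,L)$, among all $\alpha$-private protocols, is of order
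$$n^{-s/(2s+d)}+N^{-1/(2+2\gamma)},\qquad \gamma=\frac ds+\frac d\kappa .$$
One two-round protocol, depending only on $n,\alpha,d,r$, attains this order for all $s,\kappa,L$. For fixed $\alpha$, the same protocol satisfies $\|\hat f-f\|_1\to0$ almost surely for every density $f$.

(b) The minimax value of $(\mathbb E\|\hat f-f\|_2^2)^{1/2}$ over $\mathcal B_2(\mathbf s,L)$ is of order
$$n^{-1/(2+\gamma)}+N^{-1/(2+2\gamma)},\qquad \gamma=\sum_l\frac1{s_l}.$$
One two-round protocol attains this order for all $\mathbf s,L$, with a constant independent of $\mathbf s$.

For the Lipschitz densities of [GK], part (a) gives $n^{-1/(d+2)}+N^{-1/(2d+2)}$, with no factor $R$ and no knowledge of the smoothness or support. Condition (1) costs nothing for the compactly supported classes, because at its boundary the rate is already the non-private one.

**Theorem 4 (the exact cost of using one round).** Let $\alpha\le1$, and consider any one-round protocol and estimator.

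(a) For each nonempty open $\mathcal S\subset(0,r)$, there are $s\in\mathcal S$ and $f\in\mathcal B_1(s,\infty,L)$ with
$$\mathbb E\|\hat f-f\|_1\ge c\,(N/\log N)^{-s/(2s+2d)}.$$

(b) For each nonempty open $\mathcal S\subset(0,r)^d$, there are $\mathbf s\in\mathcal S$ and $f\in\mathcal B_2(\mathbf s,L)$ with
$$\mathbb E\|\hat f-f\|_2\ge c\,(N/\log^dN)^{-1/(2+2\gamma)},\qquad\gamma=\sum_l1/s_l.$$

Here $c=c(\mathcal S,d,r)>0$. Each of these rates is attained, for all smoothness values at once, by a one-round protocol.

The case $d=1$ of (b) is essentially due to [CCV]. The introduction of [CCV] suggests that the cost of adaptation persists under sequential interaction. Theorem 3(b) shows that it does not for global risk in the local model of Section 1. We make no claim about pointwise risk.

**Theorem 5 (consistency in total variation).** Fix $\alpha>0$ and a class $\mathcal C$ of Borel probability measures on $\mathbb R^d$. The following are equivalent.

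1. Some sequence of $\alpha$-private protocols yields random finite signed measures $\hat\mu_n$ with $\|\hat\mu_n-\mu\|_{TV}\to0$ in probability for every $\mu\in\mathcal C$.
2. The class $\mathcal C$ is dominated by a $\sigma$-finite measure.
3. Statement 1 holds with one-round protocols and almost sure convergence.

The class $\{\frac12\mathrm{Unif}[0,1]^d+\frac12\delta_x:x\in[0,1]^d\}$ is not dominated. So the question in [GK] about unknown atoms has a negative answer. Without privacy the answer is positive [BGM].

**Method and scope.** In the first round the users are spread over about $\log M$ resolutions, which inflates the noise by $\sqrt{\log M}$. These reports are used only to estimate $L_1$ distances between projections of $f$. In polynomially large dimension, an $\ell_1$ norm can be estimated $\sqrt{\log M}$ times more accurately than the vector itself, a phenomenon discovered in [LNS]. The two factors cancel. The second round then uses only the selected partition.

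We do not determine sharp numerical constants. Because of its remainder term and the bound on $|\mathfrak M|$, Theorem 1 does not replace the results of [Sa, AAS] in nearly parametric or free-knot problems.

## 3. Tools

### 3.1 Coordinates

Let $\phi_1,\dots,\phi_{r^d}$ be an orthonormal basis of the polynomials in $L_2[0,1)^d$, and put $\Lambda=\sup_x\sum_i|\phi_i(x)|\ge1$. For a box $Q$, let $\phi_i^Q$ be $\phi_i$ transported affinely to $Q$ and extended by zero. For an index $a=(Q,i)$ set
$$v_a=\phi_i^Q/\Lambda,\qquad u_a=\Lambda\phi_i^Q/|Q|,\qquad\theta_a=\int v_af.$$
Write $a\in\mathcal P$ when $Q\in\mathcal P$. Then $\Pi_{\mathcal P}f=\sum_{a\in\mathcal P}\theta_au_a$.

We have $\sum_{a\in\mathcal P}|v_a|\le1$ and $\|u_a\|_1\le\Lambda$, and $\int v_au_b=\mathbf 1_{a=b}$ for $a,b\in\mathcal P$. Hence
$$|c|_1\le\Big\|\sum_{a\in\mathcal P}c_au_a\Big\|_1\le\Lambda|c|_1,\qquad\|\Pi_{\mathcal P}\|_{L_1\to L_1}\le\Lambda. \tag{2}$$

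The projections of two dyadic partitions commute. Indeed, on each maximal cube of $\mathcal P\cup\mathcal P'$, one of the two spaces contains the other. The grid projections $\Pi_{\mathbf j}$ also commute, being tensor products of nested univariate projections.

### 3.2 A mechanism for all privacy levels

The following is a signed version of optimised unary encoding [WBLJ]. Put
$$\lambda=(1-e^{-\alpha})/2,\qquad q=2/(e^\alpha+1).$$
To release a vector $v=v(x)$ with $|v|_1\le1$:

1. Draw independent $\xi_a\in\{-1,0,1\}$, each equal to $1$ and to $-1$ with probability $q/2$.
2. Select at most one coordinate, choosing $a$ with probability $\lambda|v_a|$. Overwrite that coordinate of $\xi$ by $\operatorname{sign}v_a$.
3. Divide the resulting vector by $\lambda$ and call it $Z$.

**Lemma 1.** This mechanism is $\alpha$-private. Applied to $v(X)$, it satisfies $\mathbb EZ_a=\mathbb Ev_a(X)$ and $\mathbb EZ_aZ_b=0$ for $a\ne b$. Moreover $\sigma_a^2:=\mathbb EZ_a^2$ satisfies
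$$4\tau^2\le q/\lambda^2\le\sigma_a^2\le8\tau^2+2\,\mathbb E|v_a(X)|.$$

*Proof.* The law of $\lambda Z$ has density
$$1-\lambda|v|_1+\frac{2\lambda}q\sum_a|v_a|\mathbf 1\{z_a=\operatorname{sign}v_a\}$$
with respect to the law of $\xi$. This lies between $1-\lambda=(1+e^{-\alpha})/2$ and $1-\lambda+2\lambda/q=(1+e^\alpha)/2$. The ratio of these bounds is $e^\alpha$.

The formula for the mean is immediate. Given $X$ and the selected coordinate, at least one of $Z_a,Z_b$ is centred and independent of the other, so $\mathbb EZ_aZ_b=0$. Finally,
$$\sigma_a^2=\frac{q+\lambda(1-q)\mathbb E|v_a|}{\lambda^2}=\frac{2e^\alpha}{e^\alpha+1}\big(4\tau^2+\mathbb E|v_a|\big).\qquad\blacksquare$$

### 3.3 Estimating the $\ell_1$ norm of a mean

We combine Fourier approximation of $|x|$, as in [LNS], with the Poisson product estimator of an exponential (see [BPRF]). The resulting bounds involve only second moments, and they allow correlated coordinates.

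**Lemma 2.** Let $W_1,W_2,\dots$ be bounded i.i.d. real vectors with mean $w$, and let $\Gamma=\mathbb EW_1W_1^\top$. Let $m'$ be an independent Poisson variable with mean $m$. Suppose $T_a>0$ and $T_a^2\Gamma_{aa}\le m\zeta$ for all $a$. Define
$$H_a(t)=\prod_{i\le m'}\Big(1+\frac{\mathrm itW_{ia}}m\Big),\qquad U=\frac2\pi\sum_a\int_0^{T_a}\frac{1-\operatorname{Re}H_a(t)}{t^2}\,dt.$$
Then
$$\big|\mathbb EU-|w|_1\big|\le\frac4\pi\sum_a\frac1{T_a},\qquad\operatorname{Var}U\le\frac{2e^\zeta}m\sum_{a,b}|\Gamma_{ab}|.$$

*Proof.* Each integrand is a polynomial in $t$. On $[0,T_a]$ it is bounded by $T_a^{-2}(1+T_a\|W_{1a}\|_\infty/m)^{m'}$, which has all moments. So Fubini's theorem applies throughout.

The Poisson generating function gives
$$\mathbb EH_a(t)=e^{\mathrm itw_a},\qquad\mathbb EH_a(t)H_b(u)=\exp(\mathrm itw_a+\mathrm iuw_b-z),\quad z=\frac{tu\Gamma_{ab}}m.$$
The bias bound follows from $|x|=\frac2\pi\int_0^\infty(1-\cos tx)\,t^{-2}dt$.

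Since $2\operatorname{Re}H_a(t)=H_a(t)+H_a(-t)$,
$$\operatorname{Cov}(\operatorname{Re}H_a(t),\operatorname{Re}H_b(u))=\cos(tw_a)\cos(uw_b)(\cosh z-1)+\sin(tw_a)\sin(uw_b)\sinh z.$$
This differs from $z\sin(tw_a)\sin(uw_b)$ by at most $e^{|z|}-1-|z|$.

Put $y=|\Gamma_{ab}|/m$. By Cauchy–Schwarz, $yT_aT_b\le\zeta$. Divide the covariance by $t^2u^2$ and integrate over $[0,T_a]\times[0,T_b]$. The term $z\sin(tw_a)\sin(uw_b)$ contributes at most $4y$, because $|\int_0^xt^{-1}\sin t\,dt|\le2$ for all $x$. The rest contributes at most
$$\sum_{k\ge2}\frac{y^k(T_aT_b)^{k-1}}{k!\,(k-1)^2}\le y(e^\zeta-1).$$
Sum over $a,b$ and use $\frac4{\pi^2}(3+e^\zeta)\le2e^\zeta$. $\blacksquare$

### 3.4 Selection

The next rule is a form of the Goldenshluger–Lepski method [GL].

**Lemma 3.** Let $(\Pi_{\mathcal P})$ be a finite family of commuting operators, each of norm at most $\Lambda$, and put $b(\mathcal P)=\|f-\Pi_{\mathcal P}f\|$. Suppose that numbers $\delta$, $\hat\delta$ and $\operatorname{pen}$ satisfy, for all $\mathcal P,\mathcal P'$,
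$$\delta(\mathcal P,\mathcal P')\le\|(I-\Pi_{\mathcal P})\Pi_{\mathcal P'}f\|\le\Lambda\delta(\mathcal P,\mathcal P'), \tag{3}$$
$$|\hat\delta(\mathcal P,\mathcal P')-\delta(\mathcal P,\mathcal P')|\le\operatorname{pen}(\mathcal P'). \tag{4}$$
Let $\hat{\mathcal P}$ minimise
$$\operatorname{crit}(\mathcal P)=\operatorname{pen}(\mathcal P)+\max_{\mathcal P'}\big(\hat\delta(\mathcal P,\mathcal P')-\operatorname{pen}(\mathcal P')\big)_+.$$
Then $b(\hat{\mathcal P})+\operatorname{pen}(\hat{\mathcal P})\le C(\Lambda)\min_{\mathcal P}\{b(\mathcal P)+\operatorname{pen}(\mathcal P)\}$.

*Proof.* Fix $\mathcal P$. By commutation, $\delta(\mathcal P,\mathcal P')\le\Lambda b(\mathcal P)$ for all $\mathcal P'$. Therefore
$$\operatorname{pen}(\hat{\mathcal P})\le\operatorname{crit}(\hat{\mathcal P})\le\operatorname{crit}(\mathcal P)\le\operatorname{pen}(\mathcal P)+\Lambda b(\mathcal P).$$
By (4), $\delta(\hat{\mathcal P},\mathcal P)\le\operatorname{crit}(\hat{\mathcal P})+2\operatorname{pen}(\mathcal P)$. Finally, writing $f=(f-\Pi_{\mathcal P}f)+\Pi_{\mathcal P}f$ gives
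$$b(\hat{\mathcal P})\le(1+\Lambda)b(\mathcal P)+\Lambda\delta(\hat{\mathcal P},\mathcal P).\qquad\blacksquare$$

## 4. The oracle inequalities

### 4.1 The protocol

Fix a list of $J$ partitions, called *layers*, no two of which share a cell.

**Round 1.** Each of the first $\lfloor n/2\rfloor$ users chooses a layer uniformly at random, as in [CKS]. The user announces the layer and releases $(v_a(X))_{a\in\text{layer}}$ by Lemma 1.

Encode the report as a vector $Y$ indexed by all layers, equal to $JZ$ on the chosen layer and to zero elsewhere. These vectors are i.i.d., and
$$\mathbb EY_a=\theta_a,\qquad\mathbb EY_aY_b=J\sigma_a^2\mathbf 1_{a=b},\qquad\sigma^2_{(Q,i)}\le8\tau^2+2\mu(Q). \tag{5}$$
Let $G$ be an odd constant, chosen below, and put $m=\lfloor n/(4G+4)\rfloor$. Form a pilot batch and $G$ further batches, all disjoint and of size $2m$. From these reports we select $\hat{\mathcal P}$ by the rule of Lemma 3.

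**Round 2.** The other $\lceil n/2\rceil$ users release $(v_a(X))_{a\in\hat{\mathcal P}}$ by Lemma 1. With $\bar Z$ their average report, put
$$\tilde f=\sum_{a\in\hat{\mathcal P}}\bar Z_au_a.$$

Each user reports once, so the protocol is $\alpha$-private. It remains to construct $\hat\delta$ and $\operatorname{pen}$.

### 4.2 Proof of Theorem 1

The layers are the uniform dyadic partitions of generations $0,\dots,\lfloor A\log M\rfloor$. Thus $J\le2A\log M$, there are at most $M^C$ indices, and every cell of every $\mathcal P\in\mathfrak M$ belongs to a layer. Take $G\ge8(2A+3)/\eta$.

**Step 1: the variances.** Set
$$\hat\sigma_a^2=\max\Big\{\tau^2,\ \frac1{mJ}\sum_{i\in\text{pilot}}Y_{ia}^2\Big\}.$$
The variable $\lambda^2Y_a^2/J^2$ is Bernoulli with parameter $\lambda^2\sigma_a^2/J\ge q/J$. By (1), $mq/J\ge c\log^3M$.

A binomial variable with mean $x$ lies outside $[x/2,3x/2]$ with probability at most $2e^{-x/12}$. Hence, with probability at least $1-M^{-2}/2$,
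$$\sigma_a^2\le\hat\sigma_a^2\le3\sigma_a^2\quad\text{for all }a. \tag{6}$$
Condition on a pilot batch for which (6) holds.

**Step 2: the distances.** Fix $\mathcal P,\mathcal P'\in\mathfrak M$. By commutation, $I-\Pi_{\mathcal P}$ maps $V_{\mathcal P'}$ into itself. Let $B$ be its matrix in the basis $(u_a)_{a\in\mathcal P'}$. By (2),
$$\sum_a|B_{ab}|\le\Lambda(1+\Lambda)\quad\text{for every }b,$$
and $\delta(\mathcal P,\mathcal P'):=|B(\theta_b)_{b\in\mathcal P'}|_1$ satisfies (3).

Apply Lemma 2 to $W=B(Y_b)_{b\in\mathcal P'}$, discarding zero rows of $B$, with
$$\zeta=\frac\eta2\log M,\qquad T_a=\frac{\sqrt{m\zeta/J}}{\sum_b|B_{ab}|\hat\sigma_b}.$$
By (5), $\Gamma=JB\operatorname{diag}(\sigma_b^2)B^\top$. Hence (6) gives $T_a^2\Gamma_{aa}\le m\zeta$.

The bias of $U$ is at most
$$C\sqrt{\frac J{m\zeta}}\sum_{b\in\mathcal P'}\hat\sigma_b\le\frac{C_1}{\sqrt n}\sum_{b\in\mathcal P'}\hat\sigma_b,$$
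because $J/\zeta\le4A/\eta$. This is where the logarithms cancel.

Also $\sum_{a,a'}|\Gamma_{aa'}|\le J\sum_b\sigma_b^2(\sum_a|B_{ab}|)^2\le CJ(|\mathcal P'|\tau^2+1)$. Thus
$$\operatorname{Var}U\le CM^{\eta/2}\log M\,\Big(\frac{|\mathcal P'|}N+\frac1n\Big).$$
By Chebyshev's inequality, except with probability $CM^{-\eta/2}\log M$,
$$|U-\mathbb EU|\le M^{\eta/2}\Big(\frac{|\mathcal P'|}N+\frac1n\Big)^{1/2}\le\frac{|\mathcal P'|}{\sqrt N}+2M^{\eta-1/2}.$$
Define
$$\operatorname{pen}(\mathcal P')=\frac{C_1+1}{\sqrt n}\sum_{b\in\mathcal P'}\hat\sigma_b+2M^{\eta-1/2}.$$
Since $\hat\sigma_b\ge\tau$, the bias and deviation bounds together give $|U-\delta(\mathcal P,\mathcal P')|\le\operatorname{pen}(\mathcal P')$.

Compute $U$ on each of the $G$ batches, using independent Poisson variables $m'$. If $m'>2m$, which has probability at most $1/m$, use the value $0$ instead. For large $M$, each batch errs by more than $\operatorname{pen}(\mathcal P')$ with probability at most $M^{-\eta/4}$.

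Let $\hat\delta(\mathcal P,\mathcal P')$ be the median of the $G$ values. It violates (4) with probability at most $2^GM^{-\eta G/8}\le2^GM^{-2A-3}$. There are at most $M^{2A}$ pairs. Hence the event $\mathcal E$ on which both (4) and (6) hold satisfies
$$\mathbb P(\mathcal E)\ge1-M^{-2}.$$

**Step 3: the risk.** Let $\mathcal O$ be the right-hand side in Theorem 1 with $C=1$. By (2), $b(\mathcal P)\le(1+\Lambda)\inf_{g\in V_{\mathcal P}}\|f-g\|_1$. On $\mathcal E$, (5) and (6) give
$$\frac{|\mathcal P|}{\sqrt N}\le\operatorname{pen}(\mathcal P)\le C\Big(\frac{|\mathcal P|}{\sqrt N}+\sum_{Q\in\mathcal P}\sqrt{\frac{\mu(Q)}n}\Big)+2M^{\eta-1/2}.$$
By Lemma 3 we therefore have, on $\mathcal E$,
$$\frac{|\hat{\mathcal P}|}{\sqrt N}\le C\mathcal O,\qquad\mathbb E\big[\|\tilde f-f\|_1\mid\text{round 1}\big]\le b(\hat{\mathcal P})+\Lambda\sum_{a\in\hat{\mathcal P}}\frac{\sigma_a}{\sqrt{n/2}}\le C\mathcal O. \tag{7}$$

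Output $\hat f=\tilde f_+/\int\tilde f_+$, or a fixed density if $\tilde f_+=0$. We have
$$\|\hat f-\tilde f_+\|_1=\Big|1-\int\tilde f_+\Big|\le\|\tilde f_+-f\|_1\le\|\tilde f-f\|_1.$$
So $\|\hat f-f\|_1\le2\min(1,\|\tilde f-f\|_1)$, and the complement of $\mathcal E$ contributes at most $2M^{-2}$ to the risk. $\blacksquare$

### 4.3 Proof of Theorem 2

The candidates and the layers are both the grids with $D_{\mathbf j}\ge M^\eta$. Thus $J\le(J_0+1)^d$. The pilot batch is not needed.

Fix two grids $\mathcal P,\mathcal P'$, and put $D=|\mathcal P'|$ and $\rho=D/N+1/n$. The functions $u_a$, $a\in\mathcal P'$, are orthogonal and all have norm $\Lambda\sqrt D$. So the matrix $B$ of $I-\Pi_{\mathcal P}$ on $V_{\mathcal P'}$ is an orthogonal projection. With $w=B(\theta_a)_{a\in\mathcal P'}$ and $x=|w|_2$,
$$\delta(\mathcal P,\mathcal P'):=\|(I-\Pi_{\mathcal P})\Pi_{\mathcal P'}f\|_2=\Lambda\sqrt D\,x.$$

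Let $\bar Y,\bar Y'$ be the averages of $(Y_a)_{a\in\mathcal P'}$ over the two halves of a batch. Put $U=\langle B\bar Y,B\bar Y'\rangle$ and $\Sigma=\operatorname{Cov}(B\bar Y)$. Then $\mathbb EU=x^2$ and
$$\operatorname{Var}U=2w^\top\Sigma w+\|\Sigma\|_F^2\le2x^2\|\Sigma\|_F+\|\Sigma\|_F^2,$$
where $\|\cdot\|_F$ is the Frobenius norm.

By (5), $0\preceq\Sigma\preceq(J/m)B\operatorname{diag}(\sigma_a^2)B$. Moreover $\sum_Q\mu(Q)^2\le\|f\|_2^2/D$ and $\|f\|_2\ge1$. Hence, for large $M$,
$$\|\Sigma\|_F\le\frac{CJ}n\Big(\tau^2\sqrt D+\frac{\|f\|_2}{\sqrt D}\Big)\le CJ\|f\|_2D^{-1/2}\rho\le M^{-\eta/3}\rho.$$
By Chebyshev's inequality, $|U-x^2|\le x\sqrt\rho+\rho$ except with probability $2M^{-\eta/3}$. This bound implies $|\sqrt{U_+}-x|\le2\sqrt\rho$. To see this, bound the left side by $|U-x^2|/x$ if $x\ge\sqrt\rho$, and by $|U-x^2|^{1/2}$ otherwise.

Let $\hat\delta$ be the median of $\Lambda\sqrt{DU_+}$ over the batches, and put $\operatorname{pen}(\mathcal P')=2\Lambda\sqrt{D\rho}$. For a large enough constant $G$, (4) holds for all pairs with probability at least $1-M^{-2d-1}$.

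Output $\hat f=\tilde f$. By Lemma 1,
$$\mathbb E\big[\|\hat f-f\|_2^2\mid\text{round 1}\big]\le b(\hat{\mathcal P})^2+C\operatorname{pen}(\hat{\mathcal P})^2.$$
When (4) holds, Lemma 3 gives the required bound. In all cases the right side is at most $CM^{2d}$, so the exceptional event contributes at most $C/M$. This is absorbed, since $D_{\mathbf j}^2/N+D_{\mathbf j}/n\ge1/M$. $\blacksquare$

## 5. Upper bounds in Theorems 3 and 4

We use Whitney's inequality in its averaged form [DL, Chapter 6]. For an interval $I$ and $p\in\{1,2\}$,
$$\inf_{\deg P<r}\|g-P\|_{L_p(I)}^p\le\frac{C}{|I|}\int_0^{|I|/r}\int_{\{x:\ x,\,x+rt\in I\}}|\Delta_t^rg(x)|^p\,dx\,dt.$$
Sum this over the intervals of a grid, and integrate over the other variables. The projection $\Pi$ of a grid is a product of $d$ bounded univariate projections. By telescoping, on a box carrying a grid with sides $h_l$,
$$\|f-\Pi f\|_p\le C\sum_l\sup_{t\le h_l}\|\Delta^r_{t,l}f\|_p. \tag{8}$$

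Throughout this section $\eta=d/(4r+2d)$, so that $M^{\eta-1/2}=M^{-1/(2+d/r)}$. Condition (1) gives $N\le ne^\alpha\le n^2/\log^4n$, and in particular $N\le M^2$.

### The rate in Theorem 3(a)

Take $\Omega=[-2^{J_0},2^{J_0})^d$. For powers of two $h,R$ with $2^{-J_0}\le h\le1\le R\le2^{J_0}$, let $\mathcal P_{R,h}$ be the coarsest dyadic partition of $\Omega$ that divides $[-R,R)^d$ into cubes of side $h$. Apply Theorem 1 to this family, with $A=3$.

Each $\mathcal P_{R,h}$ has at most $4^dJ_0$ cells outside $[-R,R)^d$. Their contribution to the oracle bound is at most $C\log M/\sqrt M$, which the remainder absorbs. Hence, by (8), the risk on $\mathcal B_1(s,\kappa,L)$ is at most a constant times
$$h^s+\mu\big(\mathbb R^d\setminus[-R,R)^d\big)+\frac{(R/h)^d}{\sqrt N}+\sum_{Q\subset[-R,R)^d}\sqrt{\frac{\mu(Q)}n}+M^{-1/(2+d/r)}. \tag{9}$$

Let $\varepsilon=\max\{n^{-s/(2s+d)},N^{-1/(2+2\gamma)}\}$. Choose $h\in(\varepsilon^{1/s}/2,\varepsilon^{1/s}]$ and $R\in(L\varepsilon^{-1/\kappa},2L\varepsilon^{-1/\kappa}]$. Then
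$$(R/h)^d\le C\varepsilon^{-\gamma}\le CM^{\gamma/(1+\gamma)},$$
so this choice is available for large $M$.

The first two terms of (9) are at most $\varepsilon$. The third is at most $C\varepsilon$, since $\varepsilon^{-\gamma}\le\varepsilon\sqrt N$. The last is at most $\varepsilon$, since $\gamma\ge d/s\ge d/r$.

For the fourth term, first let $\kappa<\infty$. Split $[-R,R)^d$ into $[-1,1)^d$ and dyadic shells. The $k$-th shell contains at most $C2^{kd}h^{-d}$ cells and has mass at most $C2^{-k\kappa}$. By Cauchy–Schwarz, the term is at most
$$C(nh^d)^{-1/2}\sum_{0\le k\le\log_2R}2^{k(d-\kappa)/2}.$$
If $\kappa>d$, this is at most $C(nh^d)^{-1/2}\le C\varepsilon$. The same bound holds for $\kappa=\infty$, where $R\le2L$. If $\kappa\le d$, the term is at most
$$C\log n\,\Big(\frac{(R/h)^dR^{-\kappa}}n\Big)^{1/2}\le C\varepsilon\log n\,\Big(\frac{\sqrt N}n\Big)^{1/2}\le C\varepsilon.$$

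### Strong universal consistency

Fix $\alpha$, so that $M\asymp N\asymp n$, and fix any density $f$. Take $R=1/h\asymp n^{1/(8d)}$. Since compactly supported dyadic step functions are dense in $L_1$, this choice shows that $\mathcal O\to0$. By (7), on $\mathcal E$ we have $|\hat{\mathcal P}|\le C\sqrt n$, and the conditional mean of $\|\tilde f-f\|_1$ is at most $C\mathcal O$.

Given round 1, this error is a function of at most $Cn|\hat{\mathcal P}|$ independent variables. These are the noise variables $\xi_{ia}$ and, for each user, the pair consisting of $X_i$ and the selected coordinate. Changing one variable alters at most two entries of one report, so it changes the error by at most $C/n$.

By McDiarmid's inequality, on $\mathcal E$ the error exceeds its conditional mean by $t$ with probability at most
$$\exp(-ct^2n/|\hat{\mathcal P}|)\le\exp(-c't^2\sqrt n).$$
This bound and $\mathbb P(\mathcal E^c)\le M^{-2}$ are both summable in $n$. The Borel–Cantelli lemma gives $\|\hat f-f\|_1\to0$ almost surely.

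### The rate in Theorem 3(b)

Let $\varepsilon=\max\{n^{-1/(2+\gamma)},N^{-1/(2+2\gamma)}\}$ and $j_l=\lceil\log_2\varepsilon^{-1/s_l}\rceil$. Then $\varepsilon^{-\gamma}\le D_{\mathbf j}\le2^d\varepsilon^{-\gamma}$. Since $\gamma\ge d/r$,
$$M^\eta\le M^{\gamma/(2+2\gamma)}\le\varepsilon^{-\gamma}\le\sqrt N\le M.$$
So $\mathbf j$ is admissible in Theorem 2. By (8), that theorem bounds the mean squared error by $C(d,r)L^2\varepsilon^2$ as soon as $M^{\eta/8}\ge L$.

### The one-round rates in Theorem 4

Let the second group of users report exactly as the first group does, and use their average $\bar Y$ in place of $\bar Z$. By (5), this multiplies the variance bounds for the final estimator by $J$. Multiply $\operatorname{pen}$ by $\sqrt J$, which preserves (4).

The proofs of Theorems 1 and 2 now give the same bounds with $(N,n)$ replaced by $(N/J,n/J)$, and with the remainder in Theorem 1 multiplied by $\sqrt J$. Since $\alpha\le1$, we have $M\asymp N$, and the terms involving $N$ dominate those involving $n$.

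Choose the partitions as above, with $\varepsilon=(N/J)^{-1/(2+2\gamma)}$. The strict inequality $1/(2+2\gamma)<1/2-\eta$ makes the remainder negligible and ensures $D_{\mathbf j}\ge M^\eta$. The risk is therefore $O(\varepsilon)$, with $J\le C\log N$ in (a) and $J\le C\log^dN$ in (b).

## 6. Lower bounds in Theorems 3 and 4

### 6.1 An information inequality

Bounds of the following Bessel type appear in [BCO, ACST]. We need a version that has the right dependence on large $\alpha$ and does not involve the unknown density.

Let $K$ be an $\alpha$-private kernel. Let $k_z(x)$ be a jointly measurable density of $K(\cdot\mid x)$ with respect to $\nu=K(\cdot\mid0)$, and put $\underline k_z=\operatorname{ess\,inf}_xk_z(x)$. By privacy and Fubini's theorem, for $\nu$-almost every $z$ we have $0<\underline k_z\le k_z\le e^\alpha\underline k_z$ almost everywhere. Define
$$I_K(g)=\int\frac{\langle k_z,g\rangle^2}{\underline k_z}\,\nu(dz).$$

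**Lemma 4.** For densities $f,f'$, the laws $Kf,Kf'$ of the report satisfy $\mathrm{KL}(Kf\,\|\,Kf')\le I_K(f-f')$. If nonzero functions $g_a$ are orthogonal in $L_2$, have integral zero, and are supported in a set $E$ of finite volume, then
$$\sum_a\frac{I_K(g_a)}{\|g_a\|_2^2}\le\frac{|E|}{\tau^2}.$$

*Proof.* The first claim follows from $\mathrm{KL}\le\chi^2$ and $\langle k_z,f'\rangle\ge\underline k_z$. For the second, note that
$$(k_z-\underline k_z)^2\le(e^\alpha-1)\underline k_z\cdot(1-e^{-\alpha})k_z=\tau^{-2}\underline k_zk_z.$$
Since $\int g_a=0$, Bessel's inequality gives
$$\sum_a\frac{\langle k_z,g_a\rangle^2}{\|g_a\|_2^2}\le\int_E(k_z-\underline k_z)^2\le\tau^{-2}\underline k_z\int_Ek_z.$$
Divide by $\underline k_z$ and integrate in $z$, using $\int k_z(x)\,\nu(dz)=1$. $\blacksquare$

We combine this with Assouad's argument. Consider densities $f_\omega=f_*+\sum_{a\in\mathcal A}\omega_ag_a$, where $\omega\in\{\pm1\}^{\mathcal A}$ and the $g_a$ have disjoint supports up to null sets. Let $P_\omega$ be the law of the transcript, and let $\omega^a$ be $\omega$ with sign $a$ reversed. Write $\overline{\mathrm{KL}}$ for the average of $\mathrm{KL}(P_\omega\|P_{\omega^a})$ over $\omega$ and $a$.

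On the support of $g_a$, the $L_1$ risks under $\omega$ and $\omega^a$ sum to at least $2\|g_a\|_1(1-\mathrm{TV}(P_\omega,P_{\omega^a}))$. If the norms $\|g_a\|_1$ are all equal, Pinsker's and Jensen's inequalities give
$$\overline{\mathrm{KL}}\le\tfrac12\quad\Longrightarrow\quad\max_\omega\mathbb E_\omega\|\hat f-f_\omega\|_1\ge\tfrac12\sum_a\|g_a\|_1. \tag{10}$$
By the chain rule and Lemma 4,
$$\overline{\mathrm{KL}}\le\frac4{|\mathcal A|}\operatorname*{avg}_\omega\sum_{i=1}^n\mathbb E_\omega\sum_aI_{K_i}(g_a). \tag{11}$$

### 6.2 The hypotheses

Fix a smooth density $f_0$ supported in $[0,1]^d$, with $f_0\ge1$ on $[1/4,3/4]^d$. Fix a $C^r$ orthonormal wavelet $\psi$ supported in $[0,S]$, with $S$ an integer [Da]. Thus $\int\psi=0$, and the functions $\psi(2^j\cdot-k)$, $j,k\in\mathbb Z$, are orthogonal.

For $\mathbf j$ with large entries, consider the functions
$$\prod_l\psi(2^{j_l}x_l-Sk_l),\qquad k\in\mathbb Z^d.$$
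Let $\Psi_a$, $a\in\mathcal A_{\mathbf j}$, be those supported in $[1/4,3/4]^d$. For fixed $\mathbf j$ their supports are disjoint up to null sets. With $D=D_{\mathbf j}$,
$$|\mathcal A_{\mathbf j}|\asymp D,\qquad\|\Psi_a\|_1\asymp\|\Psi_a\|_2^2\asymp1/D.$$
All these functions are mutually orthogonal, including those with different $\mathbf j$.

For $t$ below a small constant, $f_\omega=f_0+t\sum_a\omega_a\Psi_a$ is a density, and $f_\omega\ge1/2$ on $[1/4,3/4]^d$. Bounding the functions and their $r$-th derivatives gives, for $0<s_l\le r$,
$$\|\Delta^r_{h,l}f_\omega\|_\infty\le C\min(1,h)^r+Ct\min(1,2^{j_l}h)^r\le C(1+t2^{j_ls_l})h^{s_l}. \tag{12}$$
The difference is supported on a set of volume at most $r+1$, so (12) also holds in $L_1$ and $L_2$.

Suppose $t2^{j_ls_l}\le1$ for all $l$. Then $f_\omega\in\mathcal B_2(\mathbf s,L)$. If all $s_l$ equal $s$, then also $f_\omega\in\mathcal B_1(s,\infty,L)$. On the unit cube $\|\cdot\|_2\ge\|\cdot\|_1$, so it suffices to bound $L_1$ risks from below.

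### 6.3 Lower bounds in Theorem 3

**Compact support.** Let $\gamma=\sum_l1/s_l$ and $\varepsilon=\max\{n^{-1/(2+\gamma)},N^{-1/(2+2\gamma)}\}$. Take $j_l=\lfloor\log_2\varepsilon^{-1/s_l}\rfloor$ and $t=c_0\varepsilon$, so that $D\asymp\varepsilon^{-\gamma}$.

By (11) and Lemma 4, $\overline{\mathrm{KL}}\le CNt^2/D^2$. By data processing and $\mathrm{KL}\le\chi^2$ for the raw observations, also $\overline{\mathrm{KL}}\le Cnt^2/D$. By the choice of $\varepsilon$, one of these two bounds is at most $Cc_0^2$.

For small $c_0$, (10) gives risk at least $c\varepsilon$. This proves (b), the case $\kappa=\infty$ of (a), and the term $n^{-s/(2s+d)}$ in (a) for every $\kappa$.

**Tails.** Let $\kappa<\infty$, $\gamma=d/s+d/\kappa$, $\varepsilon=N^{-1/(2+2\gamma)}$ and $R=\varepsilon^{-1/\kappa}$. Take $t=c_0$ and all $j_l=\lfloor\log_2(R\varepsilon^{-1/s})\rfloor$, so that $D\asymp\varepsilon^{-\gamma}$. Use the densities
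$$(1-\varepsilon)f_0(x)+\varepsilon R^{-d}f_\omega(x/R).$$
By (12), their $r$-th differences have $L_1$ norm at most $Ch^s+C\varepsilon(2^{j_1}h/R)^s\le Ch^s$. For $u>1$, their mass outside $[-u,u]^d$ is at most $\varepsilon\mathbf 1_{u<R}\le u^{-\kappa}$. So they belong to $\mathcal B_1(s,\kappa,L)$.

Here $g_a=\varepsilon tR^{-d}\Psi_a(\cdot/R)$, so $\|g_a\|_2^2\asymp\varepsilon^2t^2R^{-d}/D$. Apply Lemma 4 with $E=[0,R]^d$. Then (11) gives
$$\overline{\mathrm{KL}}\le CN\varepsilon^2t^2/D^2\le Cc_0^2.$$
For small $c_0$, (10) gives risk at least $c\varepsilon$. This completes the proof of Theorem 3. $\blacksquare$

### 6.4 Lower bounds in Theorem 4

As in [CCV], the obstruction is that the resolutions compete for one privacy budget. We prove (b) first.

In a one-round protocol, $K_i$ depends only on public randomness. Hence the numbers
$$w_{\mathbf j}=\frac1N\sum_{i=1}^n\mathbb E\sum_{a\in\mathcal A_{\mathbf j}}\frac{I_{K_i}(\Psi_a)}{\|\Psi_a\|_2^2}$$
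do not depend on $f$. Lemma 4, applied to all resolutions together, gives $\sum_{\mathbf j}w_{\mathbf j}\le1$. For the hypotheses at resolution $\mathbf j$, (11) becomes
$$\overline{\mathrm{KL}}\le CNw_{\mathbf j}t^2/D_{\mathbf j}^2.$$

Shrink $\mathcal S$ so that its closure is a compact subset of $(0,r)^d$. Put
$$N'=\frac N{\log^dN},\qquad j_l(\mathbf s)=\frac{1/s_l}{2+2\gamma}\log_2N'.$$
The map $\mathbf s\mapsto\big((1/s_l)/(2+2\gamma)\big)_l$ is a homeomorphism from $(0,\infty)^d$ onto $\{y:\ y_l>0,\ \sum_ly_l<1/2\}$. So the image of $\mathcal S$ contains a cube. Consequently $\mathbf j(\mathcal S)$ contains at least $c\log^dN$ integer points, and their entries tend to infinity uniformly.

One of these points has $w_{\mathbf j}\le C/\log^dN$. For the corresponding $\mathbf s$, let $\varepsilon=(N')^{-1/(2+2\gamma)}$ and $t=c_0\varepsilon$. Then $2^{j_ls_l}=1/\varepsilon$, so the hypotheses lie in $\mathcal B_2(\mathbf s,L)$. Also $D_{\mathbf j}=\varepsilon^{-\gamma}$, and
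$$\overline{\mathrm{KL}}\le Cc_0^2N'\varepsilon^{2+2\gamma}=Cc_0^2.$$
For small $c_0$, (10) proves (b).

For (a), take all $s_l=s$ and $N'=N/\log N$. Then $j(s)=\log_2N'/(2s+2d)$ takes at least $c\log N$ integer values on $\mathcal S$, and the same argument applies. $\blacksquare$

## 7. Proof of Theorem 5

Clearly 3 implies 1.

**1 implies 2.** This is a measure-theoretic form of the packing arguments for pure privacy, such as those in [CH]. Let $P_{\mu,n}$ be the law of the transcript, including any randomness of the estimator. Fix a probability measure $\mu_0$. Applying the privacy inequality once for each user gives
$$P_{\mu,n}\le e^{n\alpha}P_{\mu_0,n}\quad\text{for every }\mu.$$
Define a finite measure by
$$\nu(E)=\sum_n2^{-n}\,\mathbb E_{\mu_0}\frac{|\hat\mu_n|(E)}{1+|\hat\mu_n|(\mathbb R^d)}.$$
Suppose $\nu(E)=0$. Then, for each $n$, $\hat\mu_n(E)=0$ almost surely under $\mu_0$, and hence under every $\mu$. For $\mu\in\mathcal C$, consistency forces $\mu(E)=0$. Thus $\nu$ dominates $\mathcal C$.

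**2 implies 3.** We may take the dominating measure $\nu$ to be a probability measure. Choose nested finite partitions $\mathcal P_n$ of $\mathbb R^d$ that generate the Borel $\sigma$-field and satisfy $|\mathcal P_n|=o(\sqrt n)$. Each user releases $(\mathbf 1_Q(X))_{Q\in\mathcal P_n}$ by Lemma 1. Put
$$\hat\mu_n=\sum_{Q:\,\nu(Q)>0}\bar Z_Q\,\nu(\cdot\mid Q).$$
With $g=d\mu/d\nu$,
$$\|\hat\mu_n-\mu\|_{TV}\le\big\|\mathbb E_\nu[g\mid\mathcal P_n]-g\big\|_{L_1(\nu)}+\sum_Q|\bar Z_Q-\mu(Q)|.$$
The first term tends to zero by martingale convergence. The second has mean at most $C|\mathcal P_n|/\sqrt n\to0$. By the McDiarmid argument of Section 5, it exceeds its mean by $t$ with probability at most $\exp(-ct^2n/|\mathcal P_n|)$. These probabilities are summable, so the convergence is almost sure. $\blacksquare$
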